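\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\V}{\mathbb V}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\vol}{Vol}

\title[The super-critical $L_p$-Minkowski problem]{A short proof of existence for the\\ super-critical $L_p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guang, Li and Wang proved that the $L_p$-Minkowski problem in $\R^{n+1}$ is solvable for every $p<-n-1$ and every positive $C^{1,1}$ density. Their proof combines a Gauss curvature flow with a homology computation. We give a short proof which uses neither. The flow is replaced by Minkowski averaging with finitely many fixed convex bodies, and the only topological input is Brouwer's fixed point theorem. The argument applies without change to every finite Borel measure bounded below by a positive multiple of the spherical Lebesgue measure.
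\end{abstract}

\maketitle

\section{Introduction}

Minkowski type problems ask which measures on the sphere arise from convex bodies. Write $\K_o$ for the space of convex bodies in $\R^{n+1}$, $n\ge1$, having the origin as an interior point. For $\Om\in\K_o$, let $u_\Om$ be its support function and $S_\Om$ its surface area measure. Lutwak's $L_p$-Minkowski problem \cite{Lut93} is to find, for a given finite Borel measure $\mu$ on $\Sn$, a body $\Om\in\K_o$ with
\begin{equation}\label{weak}
u_\Om^{1-p}\,dS_\Om=d\mu .
\end{equation}
When $\mu$ has a density $f$ with respect to the spherical Lebesgue measure $\sigma$, this is the weak form of the Monge-Amp\`ere equation
\begin{equation}\label{lp}
\det(\nabla^2u+uI)=fu^{p-1}\quad\text{on }\Sn .
\end{equation}

The theory depends on the position of $p$ relative to $-n-1$.

\begin{itemize}
\item For sub-critical exponents $p>-n-1$, solutions can be found by variational methods; see \cite{BBCY19,BLYZ13,CW06,Lut93}.

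\item At the critical exponent $p=-n-1$, an obstruction of Kazdan-Warner type rules out solutions for some smooth positive $f$ \cite{CW06}.

\item For super-critical exponents $p<-n-1$, Guang, Li and Wang \cite{GLW} proved existence for all positive $f\in C^{1,1}(\Sn)$. Discrete measures were treated by Zhu \cite{Zhu17} and Shan \cite{Sha26}. For uniqueness and non-uniqueness when $f=1$, see \cite{An03,LL26}.
\end{itemize}

The purpose of this paper is to give a short proof of the main theorem of \cite{GLW}.

\begin{theorem}\label{thm:main}
Let $p<-n-1$ and let $f\in C^{1,1}(\Sn)$ be positive. Then \eqref{lp} has a positive, uniformly convex solution $u$, which belongs to $C^{3,\alpha}(\Sn)$ for every $\alpha\in(0,1)$.
\end{theorem}

Here uniformly convex means that $\nabla^2u+uI$ is positive definite. We obtain Theorem \ref{thm:main} from the following statement, in which $\mu$ may have a singular part.

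\begin{theorem}\label{thm:measure}
Let $p<-n-1$ and let $\mu$ be a finite Borel measure on $\Sn$ with $\mu\ge c_0\sigma$ for some constant $c_0>0$. Then \eqref{weak} has a solution $\Om\in\K_o$.
\end{theorem}

The result of \cite{GLW} for bounded densities follows as well, with no approximation.

\begin{corollary}\label{cor}
Let $p<-n-1$ and let $f$ be a measurable function lying between two positive constants. Then \eqref{lp} has a positive weak solution. The corresponding body is strictly convex, and its boundary and support function are of class $C^{1,\beta}$ for some $\beta\in(0,1)$.
\end{corollary}

As in \cite{GLW}, we work with the functional
\begin{equation}\label{functional}
\J(\Om)=\vol(\Om)-\frac1p\int_{\Sn}u_\Om^p\,d\mu ,\qquad \Om\in\K_o .
\end{equation}
The proof in \cite{GLW} shows that $\J$ is large on degenerate bodies, runs a Gauss curvature flow along which $\J$ increases, and stops the flow when $\J$ reaches a fixed level. It then selects an initial ellipsoid whose image at a given time has the unit ball as its minimum ellipsoid. The selection rests on computing a homology group of a space of ellipsoids. The flow requires curvature estimates, parabolic regularity, long-time existence and continuous dependence on the initial data. This method was developed further in \cite{CLL25,GLW24,LY23}. In particular, Chen, Li and Li \cite{CLL25} simplified its topological part in their work on the $L_p$ chord Minkowski problem, while still using a flow.

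Our observation is that no evolution equation is needed. The proof has three steps.

\begin{itemize}
\item[(1)] The sublevel sets of $\J$ are compact (Lemma \ref{lem:compact}).

\item[(2)] Suppose that \eqref{weak} has no solution. Then each $\Om$ can be moved towards some body $L$ so that \emph{both} terms of $\J$ increase. Since the first term has a concave root and the second is convex, this remains true for steps of any length up to $L$, and for averages of several such $L$. By (1), finitely many bodies $L$ serve a whole sublevel set. Averaging with them gives a continuous map $T$ which raises $\J$ below a chosen level and is the identity above it (Lemma \ref{lem:T}).

\item[(3)] A high iterate $T^k$ then makes $\J$ large on every body. But by Brouwer's theorem, $T^k$ sends some ellipsoid to a body whose minimum ellipsoid is the unit ball (Lemma \ref{lem:ball}), and $\J$ is bounded on such bodies. This is a contradiction.
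\end{itemize}

Smoothness enters only after the weak solution has been found. It comes from Caffarelli's regularity theory for the classical Minkowski problem, which does not involve $p$.

Several ingredients have earlier sources. The statement in (1), and the idea in (3) of starting from ellipsoids and following the minimum ellipsoid, are due to \cite{GLW}. We prove them afresh, and we claim no novelty for the use of Brouwer's theorem in place of homology. A device like the one in our proof of (1) appears in \cite[Lemma 3.3]{LL26}. Patching local ascent directions is the idea behind Palais's pseudo-gradient fields \cite{Pal66} and Browder's selection argument \cite{Bro68}, and the overall scheme is that of the saddle point theorem \cite{Rab86}. Shan \cite{Sha26} uses a finite-dimensional critical point argument for polytopes. A different monotone iteration, by curvature images, was used for sub-critical exponents by Ivaki \cite{Iva20}. To our knowledge, the construction in (2) and Theorem \ref{thm:measure} are new. Unlike \cite{GLW}, our argument gives no information about the Gauss curvature flow.

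Section \ref{sec:2} recalls the classical results we use, proves (1), and states the regularity theorem. Steps (2) and (3) and the proofs of the main results are in Section \ref{sec:3}. Section \ref{sec:4} recalls how the regularity theorem follows from Caffarelli's interior results.

\section{A priori estimates}\label{sec:2}

Throughout, $p$ and $\mu$ are as in Theorem \ref{thm:measure}, so both terms of $\J$ are positive. We write $B_r$ for the closed ball of radius $r$ about the origin, and $B=B_1$. The space $\K_o$ carries the Hausdorff metric $\|u_\Om-u_{\Om'}\|_{C(\Sn)}$, in which $\vol$ and $\J$ are continuous. The support function is linear under Minkowski combinations.

We use four classical facts; see \cite[\S1.8, \S7.1, \S7.5, \S10.12]{Sch14}.

\begin{itemize}
\item \emph{Blaschke's selection theorem.} For $0<r\le R$, the set $\{\Om\in\K_o: B_r\subset\Om\subset B_R\}$ is compact.

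\item \emph{The Brunn-Minkowski inequality.} The function $\vol^{1/(n+1)}$ is concave under Minkowski combinations.

\item \emph{Aleksandrov's variational formula.} For $\Om\in\K_o$, $\varphi\in C(\Sn)$ and small $t\ge0$, the set
\begin{equation}\label{wulff}
\Om_t=\{z\in\R^{n+1}: z\cdot x\le u_\Om(x)+t\varphi(x)\ \text{ for all }x\in\Sn\}
\end{equation}
belongs to $\K_o$, and $\frac{d}{dt}\big|_{t=0^+}\vol(\Om_t)=\int_{\Sn}\varphi\,dS_\Om$.

\item \emph{John's theorem.} Among the ellipsoids containing $\Om$ there is exactly one of least volume, the minimum ellipsoid $E(\Om)$. If $E(\Om)=\zeta+MB$, with $M$ symmetric and positive definite, then
\begin{equation}\label{john}
\zeta+\tfrac1{n+1}MB\subset\Om\subset\zeta+MB .
\end{equation}
\end{itemize}

\subsection{Sublevel sets of the functional \eqref{functional}}

The next lemma is the only place where we use $p<-n-1$ rather than $p<0$, and the only place where we use the lower bound on $\mu$.

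\begin{lemma}\label{lem:compact}
For every $A>0$, the set $\{\J\le A\}$ is a compact subset of $\K_o$.
\end{lemma}

\begin{proof}
Let $\Om\in\K_o$, and regard $u=u_\Om$ as a sublinear function on $\R^{n+1}$. Put $d=\min_{\Sn}u=u(x_0)$, where $x_0\in\Sn$, and write $E(\Om)=\zeta+MB$. Since $0\in E(\Om)$, we have $\zeta\in MB$ and so $\Om\subset2MB$. Thus
\[
d|y|\le u(y)\le 2|My|\qquad\text{for all }y\in\R^{n+1}.
\]
On the ellipsoid $D=\{y:|My|\le\frac18\}$ we therefore have $u\le\frac14$ and $|y|\le\frac1{4d}$. On its translate $\frac3{4d}x_0+D$, it follows that $u\le1$ and $|y|\ge\frac1{2d}$. In polar coordinates,
\[
-\frac1p\int_{\Sn}u^p\,d\sigma=\int_{\{u\le1\}}|y|^{-p-n-1}\,dy\ge(2d)^{p+n+1}\vol(D).
\]
By \eqref{john}, $\vol(\Om)\vol(D)\ge c_n:=[8(n+1)]^{-n-1}\vol(B)^2$. Multiplying the two terms of $\J$, we obtain
\[
\J(\Om)^2\ge c_0c_n(2d)^{p+n+1}.
\]

Now let $\J(\Om)\le A$. As $p+n+1<0$, we get $B_r\subset\Om$ for some $r>0$ independent of $\Om$. For each non-zero $z\in\Om$, the cone with vertex $z$ and base $B_r\cap z^\perp$ lies in $\Om$, and so has volume at most $A$. Hence $\Om\subset B_R$ with $R$ independent of $\Om$. The lemma follows from Blaschke's theorem and the continuity of $\J$.
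\end{proof}

\subsection{Regularity of weak solutions}

The following theorem on the classical Minkowski problem is due to Caffarelli \cite{Caf90a,Caf90b,Caf91}; see Section \ref{sec:4}. It is not used in the proof of Theorem \ref{thm:measure}.

\begin{theorem}\label{thm:reg}
Let $\Om\in\K_o$ satisfy $dS_\Om=g\,d\sigma$, where $g$ lies between two positive constants, and let $u=u_\Om$.
\begin{itemize}
\item[(i)] $\Om$ is strictly convex, and $u$ and $\partial\Om$ are of class $C^{1,\beta}$ for some $\beta\in(0,1)$.
\item[(ii)] If $g\in C^{k,\alpha}(\Sn)$, with $k\in\{0,1\}$ and $\alpha\in(0,1)$, then $u\in C^{k+2,\alpha}(\Sn)$, the matrix $\nabla^2u+uI$ is positive definite, and its determinant is $g$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:3}

\subsection{A substitute for the flow}

For $L,\Om\in\K_o$, set
\[
\gamma_L(\Om)=\min\Big\{\vol(L)-\vol(\Om),\ \int_{\Sn}(u_\Om-u_L)\,u_\Om^{p-1}\,d\mu\Big\}.
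\]
For fixed $L$, this is a continuous function of $\Om\in\K_o$.

\begin{lemma}\label{lem:L}
Suppose that \eqref{weak} has no solution in $\K_o$. Then for each $\Om\in\K_o$ there is $L\in\K_o$ with $\gamma_L(\Om)>0$.
\end{lemma}

\begin{proof}
Let $d\nu=u_\Om^{p-1}d\mu$. Both $S_\Om$ and $\nu$ are finite, positive and non-zero. They are not proportional: if $S_\Om=\lambda\nu$, then $\lambda>0$ and $u_{s\Om}^{1-p}\,dS_{s\Om}=s^{n+1-p}\lambda\,d\mu$ for $s>0$, so a dilate of $\Om$ would solve \eqref{weak}. They are therefore linearly independent functionals on $C(\Sn)$, and there is $\varphi\in C(\Sn)$ with
\[
\int_{\Sn}\varphi\,dS_\Om=1,\qquad\int_{\Sn}\varphi\,d\nu=-1 .
\]
Let $L$ be the body $\Om_t$ in \eqref{wulff}, with $t>0$ small. Aleksandrov's formula gives $\vol(L)>\vol(\Om)$. Since $u_L\le u_\Om+t\varphi$, we also have $\int_{\Sn}(u_\Om-u_L)\,d\nu\ge t>0$.
\end{proof}

\begin{lemma}\label{lem:T}
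Suppose that \eqref{weak} has no solution in $\K_o$, and let $A>0$. Then there is a continuous map $T:\K_o\to\K_o$ such that
\[
T(\Om)=\Om\ \text{ if }\J(\Om)\ge A,\qquad \J(T(\Om))>\J(\Om)\ \text{ if }\J(\Om)<A .
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:compact} and \ref{lem:L}, finitely many open sets $\{\gamma_{L_1}>0\},\dots,\{\gamma_{L_m}>0\}$ cover $\{\J\le A\}$. Define
\[
\theta_i=\max\big\{0,\min\{\gamma_{L_i},A-\J\}\big\},\qquad
T(\Om)=\frac{\Om+\sum_i\theta_i(\Om)L_i}{1+\sum_i\theta_i(\Om)} .
\]
Then $T:\K_o\to\K_o$ is continuous, and it is the identity on $\{\J\ge A\}$.

Let $\J(\Om)<A$. Then some $\theta_i(\Om)$ is positive, and $\gamma_{L_i}(\Om)>0$ whenever $\theta_i(\Om)>0$. Hence $\vol(T(\Om))>\vol(\Om)$ by the Brunn-Minkowski inequality. Let $u$ and $v$ be the support functions of $\Om$ and $T(\Om)$. The function $s\mapsto-s^p/p$ is convex on $(0,\infty)$, with derivative $-s^{p-1}$, so
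\begin{align*}
-\frac1p\int_{\Sn}(v^p-u^p)\,d\mu&\ge\int_{\Sn}(u-v)u^{p-1}\,d\mu\\
&\ge\frac{\sum_i\theta_i(\Om)\gamma_{L_i}(\Om)}{1+\sum_i\theta_i(\Om)}>0 .
\end{align*}
Thus both terms of $\J$ increase.
\end{proof}

\subsection{The space of ellipsoids}

Let $\E$ be the set of ellipsoids in $\K_o$. Each can be written uniquely as $\zeta+MB$, where $M$ is symmetric and positive definite and $|M^{-1}\zeta|<1$. Its support function is $\zeta\cdot x+|Mx|$, whose odd and even parts determine $\zeta$ and $M$ continuously. We may therefore identify $\E$, as a topological space, with an open subset of the finite-dimensional vector space
\[
\V=\R^{n+1}\times\{\text{symmetric matrices of order }n+1\}.
\]

\begin{lemma}\label{lem:cont}
The map $E:\K_o\to\E$ is continuous, and it is the identity on $\E$.
\end{lemma}

\begin{proof}
Only continuity needs proof. If $\Om_j\to\Om$ in $\K_o$, then $\lambda_j^{-1}\Om\subset\Om_j\subset\lambda_j\Om$ with $\lambda_j\to1$, and so $\vol(E(\Om_j))\to\vol(E(\Om))$. The ellipsoids $E(\Om_j)$ contain a fixed ball and have bounded volume, so they are uniformly bounded. Any subsequential limit is an ellipsoid which contains $\Om$ and has volume $\vol(E(\Om))$. By uniqueness it is $E(\Om)$.
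\end{proof}

\subsection{Choice of the initial ellipsoid}

\begin{lemma}\label{lem:ball}
Let $F:\K_o\to\K_o$ be continuous and equal to the identity outside a compact set $\mathcal C\subset\K_o$. Then there is $\Om_0\in\E$ with $E(F(\Om_0))=B$.
\end{lemma}

\begin{proof}
The map $G=E\circ F:\E\to\E$ is continuous, and it is the identity outside the compact set $E(\mathcal C)\subset\E$. As $\E$ is open in $\V$, extending $G$ by the identity gives a continuous map $G:\V\to\V$ for which $w-G(w)$ is bounded. Let $b\in\V$ be the point representing $B$. Then $w\mapsto b+w-G(w)$ maps a large closed ball of $\V$ into itself. By Brouwer's theorem it has a fixed point $w_0$, that is, $G(w_0)=b$. Finally $w_0\in\E$, because $G$ fixes every point outside $\E$ and $b\in\E$.
\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Put $A_0=\vol(B)-\frac1p(n+1)^{-p}\mu(\Sn)$. By \eqref{john},
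\begin{equation}\label{A0}
\J(\Om)\le A_0\qquad\text{whenever }E(\Om)=B .
\end{equation}
Suppose that \eqref{weak} has no solution, and let $T$ be given by Lemma \ref{lem:T} with $A=A_0+1$. The continuous function $\J\circ T-\J$ is non-negative on $\K_o$, and on the compact set $\{\J\le A_0\}$ it has a positive minimum $\delta$. Fix an integer $k>A_0/\delta$.

The iterate $T^k$ is the identity outside the compact set $\{\J\le A\}$. By Lemma \ref{lem:ball} and \eqref{A0}, there is an ellipsoid $\Om_0$ with $\J(T^k(\Om_0))\le A_0$. Since $T$ never decreases $\J$, all the bodies $\Om_0,T(\Om_0),\dots,T^k(\Om_0)$ lie in $\{\J\le A_0\}$. Hence
\[
A_0\ge\J(T^k(\Om_0))\ge\J(\Om_0)+k\delta>A_0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}]
Theorem \ref{thm:measure}, with $d\mu=f\,d\sigma$, gives $\Om\in\K_o$ such that $dS_\Om=g\,d\sigma$, where $g=fu^{p-1}$ and $u=u_\Om$. The function $u$ is positive and Lipschitz on $\Sn$, so $g$ lies between two positive constants. Corollary \ref{cor} now follows from Theorem \ref{thm:reg}(i).

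Let $f\in C^{1,1}(\Sn)$ and $\alpha\in(0,1)$. Then $g$ is Lipschitz, and Theorem \ref{thm:reg}(ii) with $k=0$ shows that $u$ is a uniformly convex $C^{2,\alpha}$ solution of \eqref{lp}. Consequently $g\in C^{1,1}(\Sn)$, and the case $k=1$ gives $u\in C^{3,\alpha}(\Sn)$.
\end{proof}

\section{Proof of Theorem \ref{thm:reg}}\label{sec:4}

For the reader's convenience, we recall the standard reduction to Caffarelli's interior theorems. Let $v$ be a convex function on an open convex set $U\subset\R^n$ which solves $\det D^2v=\psi$ in the sense of Aleksandrov, where $\psi>0$ and both $\psi$ and $1/\psi$ are locally bounded.

\begin{itemize}
\item[(a)] If $\ell$ is a supporting affine function of $v$, then $\{v=\ell\}$ is a single point or has no extreme point in $U$ \cite{Caf90a}.
\item[(b)] If $v$ is strictly convex, then near each point it is $C^{1,\beta}$ for some $\beta>0$ \cite{Caf91}. If also $\psi\in C^{\alpha}_{\rm loc}(U)$, with $\alpha\in(0,1)$, then $v\in C^{2,\alpha}_{\rm loc}(U)$ \cite{Caf90b}.
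\end{itemize}

By rotation and compactness, it suffices to work on the open lower hemisphere, parametrised by $x(y)=(y,-1)/\sqrt{1+|y|^2}$, $y\in\R^n$. Let $v(y)=u(y,-1)$, with $u$ extended homogeneously. The subdifferential $\partial v(y)$ is the projection to $\R^n$ of the face of $\Om$ with outer normal $x(y)$. Hence $v$ is an Aleksandrov solution of
\[
\det D^2v=\psi(y):=(1+|y|^2)^{-\frac{n+2}2}g(x(y))\quad\text{in }\R^n .
\]

If a contact set $\{v=\ell\}$ had more than one point, then by (a) it would be a closed convex set without extreme points, and so would contain a line. Then $\partial v(\R^n)$ would lie in a hyperplane, contrary to $\psi>0$. Thus $v$ is strictly convex, and (b) gives $u\in C^{1,\beta}$. In particular, $\Om$ is strictly convex. Over the open set $Dv(\R^n)$, the lower boundary of $\Om$ is the graph of the Legendre transform $v^*$, which is a strictly convex Aleksandrov solution of $\det D^2v^*=1/\psi(Dv^*)$. Applying (b) to $v^*$ completes the proof of (i).

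If $g\in C^\alpha$, then (b) gives $u\in C^{2,\alpha}$, so that $\det(\nabla^2u+uI)=g$ pointwise. The matrix $\nabla^2u+uI$ is positive semi-definite with positive determinant, hence positive definite. If $g\in C^{1,\alpha}$, the difference quotients of $v$ satisfy linear equations which are locally uniformly elliptic, with coefficients and right-hand sides locally bounded in $C^\alpha$. The Schauder estimates \cite[Chapter 6]{GT} then give $u\in C^{3,\alpha}$. This proves (ii). \qed

\end{document}
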